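\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\HH{\mathcal H}
\def\OO{\mathcal O}
\def\al{\alpha}
\def\de{\delta}
\def\ga{\gamma}
\def\ve{\varepsilon}
\def\va{\varphi}
\def\no#1{\Vert #1\Vert}
\def\ip#1{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{H\"older controlled dual limits and nilpotent Lie groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a metric form of the Kirillov--Brown theorem for all connected, simply connected nilpotent Lie groups. Locally in $\g^*$ and up to constants, the homogeneous distance from the coadjoint support of one representation to that of another is the least defect of an almost intertwining operator. For a group of step $s$ it follows that representations of $C^*(G)$, suitably amplified, depend $1/s$-H\"older continuously in operator norm on their supports. This exponent is optimal for every group. All dual limits are controlled at the same rate by completely positive maps built from finitely many limit points.
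\end{abstract}
\maketitle

\section{Introduction.}

The $C^*$-algebras of the Heisenberg and threadlike groups were realized as algebras of operator fields by Ludwig and Turowska \cite{LT}, and those of the nilpotent groups of dimension $\le5$ by Regeiba and Ludwig \cite{RL}. Let $(\pi_k)$ converge properly in $\widehat G$, with limit set $L$. By a theorem of Fell \cite{Fe}, $\no{\pi_k(a)}$ tends to $\sup_{\rho\in L}\no{\rho(a)}$. The main step in \cite{LT,RL} is to construct maps $\sigma_k$ which recover the operator $\pi_k(a)$ itself, up to a small error, from the operators $\rho(a)$, $\rho\in L$. This was done separately for each group and each type of sequence.

Regeiba and Ludwig asked whether such norm controls exist for all nilpotent groups, and Belti\c t\u a, Belti\c t\u a and Ludwig \cite{BBL} showed that they do. Their controls come from the Choi--Effros lifting theorem, which gives neither a formula nor a rate. The underlying theorem of Brown \cite{Br}, that the Kirillov map is a homeomorphism, is also purely qualitative. It does not say how close two representations are when their orbits are close.

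We answer this question for every connected, simply connected nilpotent Lie group $G$. Let $s$ be its step, let $\pi,\rho$ be unitary representations with supports $E,F\subset\g^*$, and let $\de$ be small compared with $R$. Theorem \ref{main} shows that the following two statements imply each other, up to constant factors in $\de$ and $R$.
\begin{enumerate}
\item[(a)] For the homogeneous distance on $\g^*$, every point of $E$ in the ball of radius $R$ lies within $\de$ of $F$.
\item[(b)] There is a contraction $V$ from $\HH_\pi$ to a multiple of $\HH_\rho$, with $\no{\rho(g)V-V\pi(g)}\le\de|g|$ for all $g\in G$, which is almost isometric where the sub-Laplacian is at most $R^2$.
\end{enumerate}
The constants depend only on $s$ and on the number of generators. In particular they do not deteriorate near the boundary of a layer of orbits. From this we obtain (Theorem \ref{holder})
\[
c\,d_F(E,F)^M\le\Delta(\pi,\rho)\le C\,d_F(E,F)^{1/s}.
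\]
Here $d_F$ is the usual distance defining the Fell topology on closed subsets of $\g^*$, and $\Delta$ is the operator norm distance, up to unitary equivalence, between the amplified representations. For no $G$ can the exponent $1/s$ be increased. We do not optimize $M$. Finally we get maps $\sigma_k$ with this rate, by one construction for all groups and all sequences (Theorem \ref{limits}).

For the Heisenberg relations, estimates of this kind with exponent $1/2$ are due to Haagerup and R\o rdam \cite{HR}, and in higher dimensions to Gao \cite{Ga}. They also construct H\"older paths of representations, which we do not. Beckus and Takase \cite{BT} prove related estimates for the spectra of dynamically defined operators. Uniform estimates in irreducible representations of nilpotent groups, by means of coherent states, are found in \cite{LN}.

Section 2 fixes the notation. Section 3 treats a class of symbols on $\g^*$. Such classes and their $L^2$ estimates go back to Howe \cite{Ho} and Manchon \cite{Ma}; see also \cite{NV} for a semiclassical calculus in representations. We give proofs because we need uniformity in a parameter. In Section 4 we compute the norms of the corresponding operators, uniformly in the representation, by an induction on scales. Section 5 constructs the almost intertwining operators, and Sections 6 and 7 contain the main theorems.

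The method depends on dilations. We do not know which modulus of continuity holds in the Leptin--Ludwig theorem \cite{LL} for exponential groups.

\section{Preliminaries.}

\subsection{Orbit picture.}
We identify $G$ with $\g$ by the exponential map, write $u\cdot\ell$ for the coadjoint action, and attach to $\ell\in\g^*$ the character $e^{i\ip{\ell,x}}$ of a polarization. The orbit $\OO$ of $\pi\in\widehat G$ is closed. It carries a positive tempered measure $\mu_\OO$ such that, for Schwartz functions $f$,
\begin{equation}\label{char}
\tr\pi(f)=\int_\OO\int_\g f(x)e^{i\ip{\ell,x}}dx\,d\mu_\OO(\ell)
\end{equation}
(see \cite{CG}). Representations are unitary and act on non-zero separable spaces. The \emph{support} of a representation $\pi$ is the closure of the union of the orbits of the irreducible representations weakly contained in $\pi$. For $a\in C^*(G)$, the norm $\no{\pi(a)}$ is the supremum of the norms in these irreducible representations. We put $\pi^\infty=\pi\otimes1_{\ell^2}$.

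\subsection{Some definitions and results.}

\begin{definition}
Fix generators $X_1,\dots,X_r$ of $\g$. For $g\in G$ and $\ell\in\g^*$ let
\[
|g|=\inf\Big\{\sum_k|t_k|:\ g=\exp(t_1X_{i_1})\cdots\exp(t_pX_{i_p})\Big\},\qquad
[\ell]=\max|\ip{\ell,Y}|^{1/j},
\]
where $Y$ runs over the brackets $[X_{i_1},[\dots,X_{i_j}]]$, $1\le j\le s$. For a bounded operator $T:\HH_\pi\to\HH_\rho$ let
\[
\Lip(T)=\sup_{g\ne e}\no{\rho(g)T-T\pi(g)}/|g|.
\]
Let $\mathcal L$ be the self-adjoint operator of the closed form $\sum_i\no{d\pi(X_i)\xi}^2$. We denote by $P(R)=P_\pi(R)$ its spectral projection for $[0,R^2]$.
\end{definition}

To compute $\Lip(T)$ it suffices to take $g=\exp(tX_i)$ with $t$ small. This seminorm satisfies the Leibniz inequality, and $\Lip(T^*)=\Lip(T)$. If $T=T^*$ and $\theta$ is smooth, then $\Lip(\theta(T))\le C\Lip(T)$, where $C$ depends on $\theta$ and on a bound for $\no T$. This follows by Fourier inversion from $\Lip(e^{itT})\le|t|\Lip(T)$.

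\begin{lemma}\label{energy}
Let $0<R<R'$ and let $T,Q,Q'$ be bounded operators on $\HH_\pi$.
\begin{enumerate}
\item $\no{(1-P(R'))TP(R)}\le\sqrt r\Lip(T)/(R'-R)$.
\item Suppose that $\no Q\le1$, that $\no{QP(R')}\le\frac14$, and that $\no{Q\zeta}\ge\frac12\no\zeta$ on the range of $Q'$. Then $\no{Q'P(R)}\le4\sqrt r\Lip(Q')/(R'-R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\lambda=\Lip(T)$, let $y$ be the norm in question, and write $X_i$ for $d\pi(X_i)$. Both $T$ and $T^*$ preserve the domain of $X_i$, and their commutators with $X_i$ have norm $\le\lambda$. Take unit vectors $\xi$ and $\zeta'$ in the ranges of $P(R)$ and $1-P(R')$, and put $\zeta=\mathcal L^{-1}\zeta'$. Then
\[
\ip{T\xi,\zeta'}=\ip{T\mathcal L\xi,\zeta}+\sum_i\big(\ip{[X_i,T]\xi,X_i\zeta}-\ip{X_i\xi,[X_i,T^*]\zeta}\big).
\]
Hence $y\le yR^2/R'^2+\sqrt r\,\lambda(R'+R)/R'^2$, which is the claim.

(2) We have $\no{Q'P(R)}\le2\no{QQ'P(R)}\le\frac12\no{Q'P(R)}+2\no{(1-P(R'))Q'P(R)}$.
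\end{proof}

Similarly, if $A$ is bounded and self-adjoint and $\Pi(\tau)=1_{[\tau,\infty)}(A)$, then
\begin{equation}\label{gap}
\no{(1-\Pi(\tau'))T\Pi(\tau)}\le\no{[A,T]}/(\tau-\tau'),\qquad\tau'<\tau.
\end{equation}
Indeed, the operator $Y$ on the left equals $\int_0^\infty e^{tA}[Y,A]e^{-tA}dt$.

\subsubsection*{Dilations.}
The group $G$ is a quotient of the free nilpotent group of step $s$ on $r$ generators. Pulling representations back to this group changes neither the supports, nor $[\ell]$, $\Lip$ or $P(R)$. \emph{Until the end of Section 6 we therefore assume that $G$ is free.}

Choose a homogeneous basis $X_1,\dots,X_n$ of $\g=\g_1\oplus\dots\oplus\g_s$ and declare it orthonormal. The dilation $\al_t$ multiplies $\g_j$ and $\g_j^*$ by $t^j$. We have
\[
\al_t(u\cdot\ell)=\al_{1/t}(u)\cdot\al_t\ell,\qquad[\al_t\ell]=t[\ell],\qquad|\al_tg|=t|g|,
\]
and $|x|$ is comparable to $\max_j\no{x_j}^{1/j}$, where $x_j$ is the component of $x$ in $\g_j$. If $\pi$ has support $E$, then $\pi\circ\al_t$ has support $\al_tE$. Composing representations with $\al_t$ multiplies $\Lip$ and $\mathcal L^{1/2}$ by $t$.

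\subsubsection*{A metric on $\g^*$.}
The simply connected nilpotent group $\Gamma=G\ltimes\g^*$ acts on $\g^*$ by $(u,v)\ell=u\cdot(\ell+v)$, preserving Lebesgue measure. Let $|\ga|$ be the distance from $\ga$ to the identity for the left invariant Riemannian metric given by our scalar product. Put
\[
d(\ell,m)=\min\{|\ga|:\ \ga\ell=m\}.
\]
This metric has the usual topology and the usual bounded sets. We have $d(\ell,u\cdot(\ell+v))\le\no u+\no v$, and conversely
\begin{equation}\label{ball}
d(\ell,m)\le T\ \Longrightarrow\ m=u\cdot(\ell+v)\ \text{ with }\ \no u+\no v\le CT(1+T)^M.
\end{equation}
Let $B(m,T)$ be the closed $d$-ball and let $A^\ve=\{\ell:\ d(\ell,A)\le\ve\}$. Since $\Gamma$ has polynomial growth, an $\ve$-separated set has at most $C_\ve(1+T)^M$ points in any $B(m,T)$. Each $\al_t$ normalizes $\Gamma$ and is therefore Lipschitz for $d$. For the same reason the maps $\ell\mapsto u\cdot\ell$, with $u$ in a compact set, are uniformly Lipschitz.

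\section{A special class of symbols.}

\begin{definition}
The action of $\Gamma$ gives $2n$ vector fields on $\g^*$: the $n$ derivatives $\partial_j$ and $n$ coadjoint fields. Let $|a|_k(\ell)$ be the maximum of $|Wa(\ell)|$ over all words $W$ of length $\le k$ in these fields, and let
\[
\no a_k=\sup_m|a|_k(m),\qquad\no a_{k,N,\ell}=\sup_m\,(1+d(\ell,m))^{-N}|a|_k(m).
\]
A family of smooth functions is \emph{bounded} if each $\no\cdot_k$ is bounded on it. A \emph{symbol} is the sum of a constant and a Schwartz function.
\end{definition}

For $A\subset\g^*$ let $\chi_{A,\ve}(\ell)=\int_\Gamma\psi(\ga)1_{A^{3\ve/2}}(\ga\ell)d\ga$, where $\psi$ is a smooth probability density supported in $\{|\ga|<\ve/2\}$. This function has values in $[0,1]$, equals $1$ on $A^\ve$ and is supported in $A^{2\ve}$. For fixed $\ve$ these functions form a bounded family.

\begin{definition}
Let $0<h\le1$. For a Schwartz function $a(\ell)=\int\check a(x)e^{i\ip{\ell,x}}dx$ put
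\[
\pi[a]=\int_\g\check a(x)\pi(hx)dx,
\]
and put $\pi[1]=1$. By $o(1)$ we mean a quantity which tends to $0$ with $h$, \emph{uniformly in all representations} and in all symbols from given bounded families.
\end{definition}

We have $\pi[a]^*=\pi[\bar a]$ and
\begin{equation}\label{cov}
(\pi\circ\al_t)[a]=\pi[a\circ\al_t],\qquad\pi(u)^{-1}\pi[a]\pi(u)=\pi[a\circ u].
\end{equation}
Let $x\circ y=h^{-1}((hx)(hy))$. This is a polynomial in $(h,x,y)$, equal to $x+y$ at $h=0$. Then $\pi[a]\pi[b]=\pi[a\star b]$, where
\[
(a\star b)(\ell)=\iint\check a(x)\check b(y)e^{i\ip{\ell,x\circ y}}dx\,dy.
\]
The coadjoint fields are derivations of $\star$. The $j$-th coordinate of $x\circ y$ is homogeneous for the dilations, and so
\begin{equation}\label{leib}
\partial_j(a\star b)=\partial_ja\star b+a\star\partial_jb+h\sum c_{\beta\beta'}(h)\,\partial^\beta a\star\partial^{\beta'}b,
\end{equation}
where the $c_{\beta\beta'}$ are polynomials and the homogeneous degrees of $\partial^\beta$ and $\partial^{\beta'}$ add up to that of $\partial_j$. Thus a word of length $l$, applied to $a_1\star\dots\star a_p$, gives a bounded linear combination of products $W_1a_1\star\dots\star W_pa_p$ in which the words have total length $\le sl$.

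\begin{lemma}\label{comp}
For all $k,N$ there are $k'$ and $C$ such that, for Schwartz functions $a,b$ and all $h$ and $\ell$,
\[
|a\star b-ab|_k(\ell)\le Ch\,\no a_{k',N,\ell}\no b_{k',N,\ell}.
\]
\end{lemma}
\begin{proof}
By \eqref{leib} we may take $k=0$. We use the elementary part of the Kashiwara--Vergne method \cite{KV}. There are Lie polynomials $U,U'$ in $x,y$ such that
\[
(\Ad(U)x)(\Ad(U')y)=x+y.
\]
They are found degree by degree: an error term of lowest degree has the form $[x,Y]+[y,Y']$, and it is removed by adding $Y,Y'$ to $U,U'$.

Put $u=U(hx,hy)$, $u'=U'(hx,hy)$, $x'=\Ad(u)x$ and $y'=\Ad(u')y$. Then $x'\circ y'=x+y$. The components of degree $j$ of $x'-x$ and $y'-y$ depend only on components of lower degree. So $(x,y)\mapsto(x',y')$ has Jacobian $1$, and its inverse is polynomial, also in $h$.

Write $\ip x=(1+\no x^2)^{1/2}$ and $a_K=(1-\sum\partial_j^2)^Ka$, with $K>n$. The change of variables and Fourier inversion give the absolutely convergent integral
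\begin{gather*}
(a\star b)(\ell)=(2\pi)^{-2n}\int e^{-i\ip{v,x}-i\ip{v',y}}A_h\,dx\,dy\,dv\,dv',\\
A_h=\ip{x'}^{-2K}\ip{y'}^{-2K}a_K(u\cdot(\ell+v))\,b_K(u'\cdot(\ell+v')).
\end{gather*}
For $h=0$ its value is $a(\ell)b(\ell)$. Differentiating $a_K(u\cdot(\ell+v))$ in $(h,x,y)$ produces coadjoint derivatives of $a_K$, with coefficients polynomial in $(h,x,y)$. Hence the derivatives of $A_h$ of order $\le p+1$ in these variables are bounded by
\[
C(\ip x\ip y)^M(\ip{x'}\ip{y'})^{-2K}(\ip v\ip{v'})^N\no a_{k',N,\ell}\no b_{k',N,\ell},
\]
where $k'=2K+p+1$ and $M$ does not depend on $K$. Take $p=2N+2n+2$, and then $K$ so large that this bound is integrable in $(x,y)$, uniformly in $h$. Apply this to $A_h-A_0=\int_0^h\partial_tA_t\,dt$ and integrate by parts $p$ times in $(x,y)$.
\end{proof}

\begin{lemma}\label{bound}
There are $l$ and $C$ such that $\no{\pi[a]}\le C\no a_l$ for all $\pi$, $h$ and $a$.
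\end{lemma}
\begin{proof}
We may take $a$ Schwartz and, since $G$ is amenable, $\pi$ regular. Let $p=2s$. By Lemma \ref{comp} there is $k$ with $\no{a_1\star\dots\star a_p}_0\le C\prod\no{a_i}_k$. Put $l=2k+1$.

Let $S_ta(\ell)=\int\psi(Z)a(\exp(Z/t)\ell)dZ$ for $t\ge1$. Here $\psi$ is a real test function on the Lie algebra of $\Gamma$, of integral $1$, whose moments of orders $1,\dots,l$ vanish. Taylor's formula gives $\no{a-S_ta}_i\le Ct^{i-l}\no a_l$ for $i\le l$. Moving $i-l$ derivatives onto $\psi$ gives $\no{S_ta}_i\le C_it^{i-l}\no a_l$ for $i\ge l$. So a real $a$ is the uniform sum of the real functions $a_0=S_1a$ and $a_j=S_{2^j}a-S_{2^{j-1}}a$, with $\no{a_j}_i\le C_i2^{j(i-l)}\no a_l$ for all $i$. By the remark after \eqref{leib},
\[
\no{a_j^{\star p}}_l\le C2^{j(sl+pk-pl)}\no a_l^p=C2^{-js}\no a_l^p.
\]
Fix a unit vector $\xi\in C_c^\infty(G)$ and let $\omega(a)=\ip{\pi[a]\xi,\xi}$. The coefficient of $\xi$ is a test function, so $\omega$ is continuous for $\no\cdot_0$, and $\Lambda=\sup|\omega(a)|/\no a_l$ is finite. Jensen's inequality gives
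\[
|\omega(a_j)|^p\le\omega(a_j^{\star p})\le C\Lambda2^{-js}\no a_l^p.
\]
Taking $p$-th roots and summing over $j$, we find $\Lambda\le C\Lambda^{1/p}$, with $C$ independent of $\xi$ and $h$. This bounds the numerical radius of $\pi[a]$.
\end{proof}

\begin{proposition}\label{calc}
For symbols in a bounded family:
\begin{enumerate}
\item $\pi[a]\pi[b]=\pi[ab]+o(1)$, and $\theta(\pi[a])=\pi[\theta\circ a]+o(1)$ for real $a$ and fixed smooth $\theta$.
\item $\no{\pi[a]}\le\no a_0+o(1)$ and $\Lip(\pi[a])\le C$.
\end{enumerate}
Moreover there is $k$ such that every symbol $a\ge0$ satisfies
\begin{equation}\label{garding}
\pi[a]\ge-o(1)\no a_k.
\end{equation}
\end{proposition}
\begin{proof}
Part (1) follows from the two lemmas, on approximating $\theta$ by polynomials in $C^l$. For \eqref{garding}, let $k$ be large, $\no a_k=1$, $\eta>0$ and $b=(a+\eta)^{1/2}$. Then $\no{\pi[a]+\eta-\pi[b]^2}\le C_\eta h$. The norm estimate follows from \eqref{garding} applied to $\no a_0^2-|a|^2$. The Lipschitz estimate follows from \eqref{cov} and Lemma \ref{bound}.
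\end{proof}

\begin{lemma}\label{comm}
There are $k$ and $C$ with the following property. Let $T:\HH_\pi\to\HH_\rho$ be such that $T_x=\rho(x)T\pi(x)^{-1}$ is norm smooth in $x$, with derivatives of orders $1,\dots,k$ at $0$ bounded by $\lambda$. Then $\no{\rho[a]T-T\pi[a]}\le Ch\lambda\no a_k$.
\end{lemma}
\begin{proof}
The norm of a left invariant derivative of $T_x$ does not depend on $x$. So $T_{hx}-T$ and its Euclidean derivatives of order $\le n+l+1$ are bounded by $Ch\lambda\ip x^M$. For large $K$ we can therefore write
\[
\ip x^{-2K}(T_{hx}-T)=\int e^{i\ip{v,x}}\Psi(v)dv,\qquad\int\ip v^l\no{\Psi(v)}dv\le Ch\lambda.
\]
For Schwartz $a$ this gives $\rho[a]T-T\pi[a]=\int\Psi(v)\,\pi[a_K(\cdot+v)]\,dv$. Since $\no{a_K(\cdot+v)}_l\le C\ip v^l\no a_{l+2K}$, Lemma \ref{bound} applies.
\end{proof}

\section{The norm of $\pi[a]$.}

\begin{lemma}\label{local}
Fix $0<\ve\le1$ and write $\chi_m=\chi_{\{m\},\ve}$. Let $a$ run over a bounded family of compactly supported symbols.
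\begin{enumerate}
\item Let $\eta>0$. For $h$ small enough, $\no{\pi[a]}\ge\eta$ implies $\no{\pi[\chi_m]}\ge\frac12$ for some $m\in\supp a$.
\item Suppose that $\supp a\subset B(m,\ve_1)$ with $\ve_1\le1$, and that $\no{\pi[a]\xi}\ge\frac14$ for a unit vector $\xi$. Then there are $u,v$ with $\no u+\no v\le C\ve_1$, and $b$ in a bounded family, such that $\zeta=\pi(u)^{-1}\pi[b]\xi$ satisfies
\[
\no\zeta\ge c_\ve>0,\qquad\no{\pi[\chi_{m+v}]\zeta-\zeta}=o(1).
\]
Here $C$ depends only on $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0<\ve'\le\ve$ and let $(m_i)$ be a maximal $\ve'/2$-separated subset of $\supp a$. Put $\psi_i=\chi_{\{m_i\},\ve'/2}$ and $a_i=a\psi_i\prod_{j<i}(1-\psi_j)$. Then $a=\sum a_i$ and $\supp a_i\subset B(m_i,\ve')$. These balls have bounded overlap, so the $a_i$ form a bounded family.

(1) Take $\ve'=\ve$ and let $\mu=\max\no{\pi[a_i]}$. By Lemmas \ref{comp} and \ref{bound}, the norms of $\pi[a_i]^*\pi[a_j]$ and $\pi[a_i]\pi[a_j]^*$ are at most
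\[
\min\big(\mu^2,\ C_N(1+d(m_i,m_j))^{-N}\big).
\]
The Cotlar--Stein lemma and polynomial growth give $\eta\le C\mu^{1/2}$. Choose $i$ realizing $\mu$. Since $\pi[\chi_{m_i}]\pi[a_i]=\pi[a_i]+o(1)$, we get $\no{\pi[\chi_{m_i}]}\ge1-o(1)$.

(2) By \eqref{ball}, $m_i=u_i\cdot(m+v_i)$ with $\no{u_i}+\no{v_i}\le C\ve_1$. If $\ve'$ is a small fixed multiple of $\ve$, then $a_i\circ u_i$ is supported in $B(m+v_i,\ve)$. There are at most $C_\ve$ indices, so $\no{\pi[a_i]\xi}\ge c_\ve$ for one of them. Take $b=a_i$, $u=u_i$ and $v=v_i$. Then $\zeta=\pi[b\circ u]\pi(u)^{-1}\xi$, and $\chi_{m+v}=1$ on the support of $b\circ u$.
\end{proof}

\begin{theorem}\label{norm}
Let $\pi$ have support $E$. For $a$ in a bounded family of compactly supported symbols,
\[
\no{\pi[a]}=\sup_{hE}|a|+o(1).
\]
\end{theorem}
\begin{proof}
We may assume that $\pi$ is irreducible, with orbit $\OO$. Fix a small $\ve$ and put
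\[
\Sigma(\pi)=\{m:\ \no{\pi[\chi_m]}\ge\tfrac12\}.
\]
Let $m\in\Sigma(\pi)$. By \eqref{cov} we can apply Lemma \ref{local}(2) to $\chi_m\circ\al_t^{-1}$ in $\pi\circ\al_t$, and to $\chi_m\circ u^{-1}$ in $\pi$. This gives a constant $C_1$, independent of $\ve$, such that for $h\le h(\ve)$ and in the \emph{Euclidean} distance:
\begin{enumerate}
\item[(i)] for $t=2$ and $t=\frac12$, some point of $\Sigma(\pi\circ\al_t)$ lies within $C_1\ve$ of $\al_tm$;
\item[(ii)] for $\no u\le1$, some point of $\Sigma(\pi)$ lies within $C_1\ve$ of $u\cdot m$.
\end{enumerate}
As $h(\ve)$ does not depend on $\pi$, this applies to all $\pi_j=\pi\circ\al_{2^j}$.

\emph{Every $m_0\in\Sigma(\pi)$ lies within $C_1\ve$ of $h\OO$.} By (i) there are $m_j\in\Sigma(\pi_j)$ with $\no{m_{j+1}-\al_2m_j}\le C_1\ve$. The points $\al_{2^{-j}}m_j$ converge to some $m_\infty$ with $\no{m_\infty-m_0}\le C_1\ve$. Suppose that $m_\infty\notin h\OO$. By \eqref{char} and Lemma \ref{comp},
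\begin{equation}\label{trace}
\tfrac14\le\tr\pi_j[\chi_{m_j}\star\chi_{m_j}]\le C_N\int_\OO(1+d(m_j,h\al_{2^j}\ell))^{-N}d\mu_\OO(\ell).
\end{equation}
Let $\ell\in\OO$ and $h\al_{2^j}\ell=u\cdot(m_j+v)$. Then $\al_{2^{-j}}(m_j+v)$ lies in the closed set $h\OO$, so $\no v\ge c2^j$ for large $j$. Also $\no{m_j}\le C2^{js}$ and $h\no\ell\le\no{u\cdot(m_j+v)}$. With \eqref{ball} this gives
\[
2^j+\no\ell\le C(1+d(m_j,h\al_{2^j}\ell))^M,
\]
with constants independent of $j$ and $\ell$. Since $\mu_\OO$ is tempered, the right side of \eqref{trace} tends to $0$ as $j\to\infty$ if $N$ is large. This contradiction shows that $m_\infty\in h\OO$.

\emph{Every point of $h\OO$ lies within $3C_1\ve$ of $\Sigma(\pi)$.} If $a_0$ is a test function with $a_0(0)=1$, the symbols $a_0(\cdot/T)$, $T\ge1$, form a bounded family, and their operators tend strongly to $1$ as $T\to\infty$. So $\Sigma(\pi)\ne\emptyset$ by Lemma \ref{local}(1), after decreasing $h(\ve)$. Take $m_j$ and $m_\infty$ as above, and let $g\in G$. The elements $g_j=\al_{2^{-j}}(g)$ tend to the identity. For large $j$, (ii) gives $m_j'\in\Sigma(\pi_j)$ within $C_1\ve$ of $g_j\cdot m_j$, and then $\al_{2^{-j}}m'_j\to g\cdot m_\infty$. Applying (i) $j$ times with $t=\frac12$, we find a point of $\Sigma(\pi)$ within $2C_1\ve$ of $\al_{2^{-j}}m_j'$. The claim follows.

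Now let $m\in h\OO$ and choose $m'\in\Sigma(\pi)$ within $3C_1\ve$ of $m$. Then $|(a-a(m))\chi_{m'}|\le C\ve$, and Proposition \ref{calc} gives $\no{\pi[a]}\ge|a(m)|-2C\ve-o(1)$. For the other inequality let $\chi=\chi_{h\OO,2C_1\ve}$. The support of $a(1-\chi)$ misses $\Sigma(\pi)$, so $\no{\pi[a(1-\chi)]}=o(1)$ by Lemma \ref{local}(1). Finally $\no{\pi[a\chi]}\le\sup_{h\OO}|a|+C\ve+o(1)$. As $\ve$ is arbitrary, the theorem is proved.
\end{proof}

\section{Passing from $\pi$ to $\rho$.}

\begin{proposition}\label{transport}
Fix $T>0$. There are $h_0$, $C$ and a bounded family of real Schwartz symbols with the following property. Let $h\le h_0$, let $\rho$ have support $F$, and let $A\subset(hF)^T$ be bounded. Then the family contains a symbol $w$ with $w\ge1$ on $A$ such that, for every $\pi$, there is $V_0:\HH_\pi\to\HH_{\rho^\infty}$ with
\[
V_0^*V_0=\pi[w],\qquad\Lip(V_0)\le C/h.
\]
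\end{proposition}
\begin{proof}
If $A$ is empty, take $w=0$ and $V_0=0$. Otherwise let $\Omega=A^1$.

\emph{A family of vectors.} Divide the compact set $\Omega$ into finitely many Borel sets, each contained in a ball $B(m_i,T+2)$ with $m_i\in hF$. For $m$ in the $i$-th set let $\chi^m=\chi_{\{m_i\},1}$. This symbol is supported in $B(m,T+4)$. By Theorem \ref{norm} there are unit vectors $\eta_m=\rho[\chi^m]\zeta_m$, depending only on $i$, with $\no{\zeta_m}\le2$. For Schwartz $a$ put
\[
\omega(a)=\int_\Omega\ip{\rho[a]\eta_m,\eta_m}dm.
\]
Choose $N$ such that $(1+|\ga|)^{-N}$ is integrable on $\Gamma$, and then a large $k$. We have $\no a_{k,N,\ell}\no{\chi^m}_{k,N,\ell}\le C\no a_{k,N,m}$ for all $\ell$. Hence Lemmas \ref{comp} and \ref{bound} give
\[
\ip{\rho[a]\eta_m,\eta_m}=\ip{\rho[a(\chi^m)^2]\zeta_m,\zeta_m}+O(h\no a_{k,N,m}).
\]
This is at most $C\no a_{k,N,m}$ in modulus. If $a\ge0$, let $\underline a(m)$ be the infimum of $a$ on $B(m,T+4)$. By \eqref{garding} for $(a-\underline a(m))(\chi^m)^2$, the left side is then at least $\underline a(m)-o(1)\no a_{k,N,m}$.

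The Sobolev inequality on unit balls of $\Gamma$ gives
\[
\no a_{k,N,m}\le C\sum_W\int_\Gamma(1+|\ga|)^{-N}|Wa(\ga m)|d\ga,
\]
where $W$ runs over the words of length $\le k+2n+1$. Put $\nu(a)=\sum_W\no{Wa}_{L^1}$. Since $\Gamma$ preserves Lebesgue measure, integration in $m$ yields
\begin{equation}\label{omega}
|\omega(a)|\le C\nu(a),\qquad\omega(a)\ge\int_\Omega\underline a(m)dm-o(1)\nu(a)\quad\text{if }a\ge0.
\end{equation}
These estimates are uniform in $A$ and $\rho$.

\emph{The operator.} For real test functions $\psi$ and $\va$ on $G=\g$ define $V^\va:\HH_\pi\to L^2(\Omega\times G,\HH_\rho\otimes\HH_\pi)$ by
\begin{equation}\label{formula}
(V^\va\xi)(m,u)=\psi(u)\int_\g\va(x)\ \rho((hx)^{-1}u)\eta_m\otimes\pi(hx)\xi\ dx.
\end{equation}
We let $G$ act on the target through the factor $\HH_\rho$ alone, which gives a copy of $\rho^\infty$. Expand $\no{V^\va\xi}^2$ as a double integral in $x,y$, put $x=y\circ z$ and replace $u$ by $(hy)u$. We find $(V^\va)^*V^\va=\pi[w]$, where
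\begin{gather*}
\check w(z)=\int_\Omega\int_GK_h(u,z)\ip{\rho(u^{-1}(hz)^{-1}u)\eta_m,\eta_m}du\,dm,\\
K_h(u,z)=\int\psi((hy)u)^2\va(y)\va(y\circ z)dy.
\end{gather*}
The $\eta_m$ are finitely many smooth vectors, so $\check w$ is a test function. The symbol $w$ is real, since $\pi[w]\ge0$ for every $\pi$.

\emph{The symbol.} For a Schwartz function $\Phi$ on $\Gamma$ let
\[
\Phi_\ell(m)=\int_G\Phi(u,u^{-1}\cdot m-\ell)du.
\]
This Schwartz function is the density of the image of $\Phi(\ga)d\ga$ under $\ga\mapsto\ga\ell$. Thus $\no{\Phi_\ell}_{L^1}\le\no\Phi_{L^1}$. Applying one of our vector fields, in $\ell$ or in $m$, replaces $\Phi$ by an invariant derivative. By \eqref{omega}, each seminorm $\no\cdot_j$ of the function $\ell\mapsto\omega(\Phi_\ell)$ is therefore bounded by a fixed Schwartz seminorm of $\Phi$. The formula for $\check w$ says that
\[
w(\ell)=\omega(\Phi^h_\ell),\qquad\Phi^h(u,v)=\int K_h(u^{-1},z)e^{-i\ip{v,z}}dz.
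\]
The function $\Phi^h$ depends continuously on $h\in[0,1]$ in the Schwartz space, and $\Phi^0(u,v)=\psi(u^{-1})^2|\widehat\va(v)|^2\ge0$. So $w$ lies in a bounded family, and $w(\ell)=\omega(\Phi^0_\ell)+o(1)$.

Choose $\psi$ and $\va$ such that $\Phi^0\ge1$ on $\{|\ga|\le T+5\}$. Let $\Phi'$ be a non-zero test function supported in $\{|\ga|\le1\}$, with $0\le\Phi'\le1$. If $|\ga|\le T+4$, then $\Phi^0(\ga\ga')\ge\Phi'(\ga')$ for all $\ga'$, whence $\Phi^0_\ell(\ga m)\ge\Phi'_\ell(m)$. For $\ell\in A$ the function $\Phi'_\ell$ is supported in $\Omega$, and \eqref{omega} gives $w(\ell)\ge\int\Phi'-o(1)$. Multiplying $\psi$ by a fixed constant, we get $w\ge1$ on $A$ for small $h$. Put $V_0=V^\va$.

\emph{The Lipschitz constant.} By \eqref{formula}, $\rho^\infty(hy)^{-1}V^\va\pi(hy)=V^{\va_y}$, where $\va_y(x)=\va(x\circ(-y))$. The upper bound for $w$ and Lemma \ref{bound} show that $\no{V^{\va'}}\le C\no{\va'}_{C^j}$ for some $j$ and all real $\va'$ supported in a fixed compact set. Hence $\no{V^{\va_y}-V^\va}=\no{V^{\va_y-\va}}\le C\no y$ for $\no y\le1$.
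\end{proof}

\section{The distance between two supports.}

\begin{theorem}\label{main}
There is a constant $C$, depending only on $r$ and $s$, with the following property. Let $G$ be a connected, simply connected nilpotent Lie group of step $s$, with $r$ generators of $\g$ fixed. Let $\pi,\rho$ be representations with supports $E,F$, and let $0<\de\le R$.
\begin{enumerate}
\item Suppose that for each $\ell\in E$ with $[\ell]\le CR$ there is $\ell'\in F$ with $[\ell-\ell']\le\de$. Then there is a contraction $V:\HH_\pi\to\HH_{\rho^\infty}$ with
\[
\Lip(V)\le C\de,\qquad\no{(1-V^*V)^{1/2}P_\pi(R)}\le C\de/R.
\]
\item Suppose that a contraction $V:\HH_\pi\to\HH_{\rho^\infty}$ satisfies $\Lip(V)\le\de$, and $\no{V\xi}\ge\frac12\no\xi$ on the range of $P_\pi(CR)$. Then for each $\ell\in E$ with $[\ell]\le R$ there is $\ell'\in F$ with $[\ell-\ell']\le C\de$.
\end{enumerate}
\end{theorem}

As explained in Section 2, we may take $G$ free. By a dilation we may then give $R$ any value we like.

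\subsection{From orbits to operators.}
\begin{proof}[Proof of (1)]
Let $\mathbb B$ be the Euclidean unit ball of $\g^*$. By \eqref{ball} there is $c$ such that $d(\ell,m)\le2$ implies $m=u\cdot(\ell+v)$ with $\no u,\no v\le c$. Put $K=\max(4,c)$, $A_0=\{0\}$ and $A_{j+1}=\al_K(A_j+c\mathbb B)$. Then
\begin{equation}\label{nested}
\al_K(A_j^2)\subset A_{j+1}^1,\qquad\al_{K^{-j}}(A_j+c\mathbb B)\subset2c\mathbb B.
\end{equation}
Choose a smooth $\theta:\R\to[0,1]$, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$, such that $(1-\theta^2)^{1/2}$ is smooth. Put $\tilde\theta(t)=\theta(t-\frac14)$, so that $\tilde\theta\theta=\theta$. Let
\[
\pi_j=\pi\circ\al_{K^j},\qquad a_j=\chi_{A_j,1},\qquad Q_j=\theta(\pi_j[a_j]).
\]
With respect to $\pi$ we have $\Lip(Q_j)\le C_2K^{-j}$, where $C_2$ is independent of $h$. Put $R_*=16\sqrt r\,C_2$ and $R_j=R_*(1+2^{-j})$. We claim that, for $h$ small enough,
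\begin{equation}\label{Qj}
\no{Q_jP(R_j)}\le\tfrac14\quad\text{for all }j\ge0.
\end{equation}
Since $\theta(t)\le2|1-t|$, $\int\check a_0=1$ and $\no{(\pi(g)-1)P(R_0)}\le R_0|g|$, we have
\[
\no{Q_0P(R_0)}\le2R_0\int|\check a_0(x)|\,|hx|\,dx=o(1).
\]
By \eqref{nested} the symbol $(1-\theta(a_j))\,\tilde\theta(a_{j+1}\circ\al_K)$ vanishes. So $(1-Q_j)\tilde\theta(\pi_{j+1}[a_{j+1}])=o(1)$, uniformly in $j$, and $\no{Q_j\zeta}\ge\frac12\no\zeta$ on the range of $Q_{j+1}$. Now \eqref{Qj} follows by induction from Lemma \ref{energy}(2), because $4\sqrt r\,C_2K^{-j-1}/(R_j-R_{j+1})\le\frac14$.

Assume that $R=R_*/2$, and choose $j\ge0$ with $K^{-j-1}<\de/R\le K^{-j}$. Put $E_j=h\al_{K^j}E$, $F_j=h\al_{K^j}F$ and $A=E_j\cap A_j^2$. By \eqref{nested} and the invariance of $E$, each point of $A$ has the form $u\cdot h\al_{K^j}\ell$, with $\no u\le c$, $\ell\in E$ and $\no\ell\le2c/h$. We shall fix $h$ in terms of $r$ and $s$ only, so we can take the constant of the theorem so large that the hypothesis applies to $\ell$. It gives $\ell'\in F$ with $[\al_{K^j}(\ell-\ell')]\le R_*$. For small $h$ it follows that $A\subset F_j^{c+1}$.

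Apply Proposition \ref{transport}, with $T=c+1$, to $\pi_j$ and $\rho\circ\al_{K^j}$, and let $W=V_0^*V_0=\pi_j[w]$. The symbol $(1-\theta(a_j))\tilde\theta(w)$ has compact support and vanishes on $E_j$. By Proposition \ref{calc} and Theorem \ref{norm}, $(1-Q_j)\tilde\theta(W)=o(1)$. So $\no{Q_j\zeta}\ge\frac12\no\zeta$ on the range of $\theta(W)$ for small $h$.

Now fix $h$. With respect to $\pi$ and $\rho$ we have $\no{V_0}\le C$ and $\Lip(V_0)\le CK^{-j}$. By \eqref{Qj} and Lemma \ref{energy}(2), $\no{\theta(W)P(R)}\le CK^{-j}$. The function $\kappa(t)=((1-\theta(t)^2)/t)^{1/2}$, taken to be $0$ for $t\le\frac14$, is smooth. Put
\[
V=V_0\,\kappa(W).
\]
Then $V^*V=1-\theta(W)^2$ and $\Lip(V)\le CK^{-j}$. Since $K^{-j}\le K\de/R$, this proves (1).
\end{proof}

\subsection{From operators to orbits.}
\begin{proof}[Proof of (2)]
Let $c_0>0$ be a small constant, to be chosen at the end. Enlarging $R$ by a constant factor and dilating, we may assume that $R=1$ and $\de\le c_0$. Choose $J\ge0$ with $c_0/2<2^J\de\le c_0$. Let $\ell\in E$ with $[\ell]\le1$, and put
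\[
\pi_j=\pi\circ\al_{2^j},\qquad\ell_j=h\al_{2^j}\ell,\qquad a=\chi_{\{\ell_J\},1},\qquad A=\pi_J[a].
\]
We first show that $\no{VA}\ge\frac1{12}$.

By \eqref{cov} and Lemma \ref{bound}, for $j\le J$ the derivatives of positive order of $x\mapsto\pi_j(x)A\pi_j(x)^{-1}$ at $0$ are $O(2^{j-J})$. With Lemma \ref{comm} this gives
\begin{equation}\label{small}
\no{[A,\pi_j(u)]}\le C2^{j-J}\no u,\qquad\no{[A,\pi_j[b]]}\le Ch2^{j-J}\no b_k.
\end{equation}
Let $\Pi(\tau)=1_{[\tau,\infty)}(A)$, $\tau_J=\frac34$ and $\tau_{j-1}=\tau_j-2^{(j-J)/2}/16$. Then $\tau_0\ge\frac12$. Let $\chi_m=\chi_{\{m\},\ve}$ and let $C_1$ be as in the proof of Theorem \ref{norm}. We claim that, if first $\ve$ and then $h$ are small enough, there are points $m_J,\dots,m_0$ with
\begin{equation}\label{chain}
\no{m_j-\ell_j}\le2C_1\ve,\qquad\no{\pi_j[\chi_{m_j}]\Pi(\tau_j)}\ge\tfrac12.
\end{equation}
We can take $m_J=\ell_J$. Indeed $\no{\pi_J[\chi_{\ell_J}]}=1+o(1)$ by Theorem \ref{norm}, and $\pi_J[\chi_{\ell_J}](1-A)=o(1)$.

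Given $m_j$, take a unit vector $\xi$ in the range of $\Pi(\tau_j)$ with $\no{\pi_j[\chi_{m_j}]\xi}\ge\frac14$. Apply Lemma \ref{local}(2) to $\pi_{j-1}$ and $\chi_{m_j}\circ\al_2$. It gives $\zeta=\pi_{j-1}(u)^{-1}\pi_{j-1}[b]\xi$ and $m_{j-1}=\al_{1/2}m_j+v$, with
\[
\no u+\no v\le C_1\ve,\qquad\no\zeta\ge c_\ve,\qquad\pi_{j-1}[\chi_{m_{j-1}}]\zeta=\zeta+o(1).
\]
Use \eqref{gap} and \eqref{small} for each of the two operators defining $\zeta$, each time with half of the gap $\tau_j-\tau_{j-1}$. We get
\[
\no{(1-\Pi(\tau_{j-1}))\zeta}\le C\ve\no\zeta+o(1),
\]
uniformly in $j$ and $J$, with $C$ independent of $\ve$. This proves \eqref{chain} for $j-1$.

Now take a unit vector $\xi$ in the range of $\Pi(\frac12)$ such that $\zeta=\pi[\chi_{m_0}]\xi$ has norm $\ge\frac14$. By \eqref{gap} and \eqref{small}, $\no{(1-\Pi(\frac13))\zeta}\le\frac1{12}\no\zeta$ for small $h$. Fix such an $h$, for which moreover the error in Theorem \ref{norm} is less than $\frac1{24}$ for all the symbols $\chi_{\{m\},1}$. As $m_0$ is bounded, $\chi_{m_0}$ stays in a bounded subset of the Schwartz space, and so $\no{\mathcal L^{1/2}\zeta}\le C$. Thus $\no{(1-P(R'))\zeta}\le\frac19\no\zeta$ for a large constant $R'$. If the constant of the theorem is large enough, the hypothesis applies on the range of $P(R')$ and gives $\no{V\zeta}\ge\frac13\no\zeta$. Hence $\no{V\Pi(\frac13)}\ge\frac14$ and $\no{VA}\ge\frac1{12}$.

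Let $\rho_J=\rho^\infty\circ\al_{2^J}$ and $V'=\int\psi(x)\rho_J(x)V\pi_J(x)^{-1}dx$, where $\psi$ is a fixed test function of integral $1$. Then $\no{V'-V}\le Cc_0$, and Lemma \ref{comm} applies to $V'$ with $\lambda=Cc_0$. So $\no{\rho_J[a]V-VA}\le Cc_0\le\frac1{24}$ for a suitable $c_0$, and $\no{\rho_J[a]}\ge\frac1{24}$. By Theorem \ref{norm} the invariant set $h\al_{2^J}F$ meets $B(\ell_J,2)$. By \eqref{ball} it contains a point $\ell_J+v$ with $\no v\le C$. Then $\ell'=\ell+h^{-1}\al_{2^{-J}}v$ lies in $F$, and $[\ell-\ell']\le C2^{-J}\le C\de$.
\end{proof}

\section{The dual limits of $C^*(G)$.}

From now on $G$ is again any connected, simply connected nilpotent Lie group of step $s$. We fix a Euclidean norm on $\g^*$. Constants may depend on $G$, on its generators and on this norm.

\begin{definition}
For closed sets $E,F\subset\g^*$, let $d_F(E,F)$ be the infimum of $1$ and of all $\ve>0$ such that every point of either set of norm $\le1/\ve$ lies within $\ve$ of the other set. For a Schwartz function $f$ on $G$ let
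\[
\no f_{(1)}=\int_G(1+|x|)|f(x)|dx+\sum_{i=1}^r\big(\no{X_i*f}_{L^1}+\no{f*X_i}_{L^1}\big).
\]
Let $\pi^\sharp=(\pi\oplus0)^\infty$, where $0$ is the zero representation of $C^*(G)$ on $\ell^2$. Put
\[
\Delta(\pi,\rho)=\inf_{U\text{ unitary}}\ \sup_{\no f_{(1)}\le1}\no{U\pi^\sharp(f)U^*-\rho^\sharp(f)}.
\]
\end{definition}

\begin{lemma}\label{oneside}
Let $\pi,\rho$ have supports $E,F$. Suppose that every point of $E$ of norm $\le1/\ve$ lies within $2\ve$ of $F$. Then there is a contraction $V:\HH_\pi\to\HH_{\rho^\infty}$ such that, for all Schwartz $f$,
\[
\no{\rho^\infty(f)V-V\pi(f)}+\no{(1-V^*V)^{1/2}\pi(f)}\le C\ve^{1/s}\no f_{(1)}.
\]
\end{lemma}
\begin{proof}
If $\ve$ is not small, take $V=0$. Otherwise Theorem \ref{main}(1) applies with $\de=C\ve^{1/s}$ and $R=c\ve^{-1/s}\ge1$. The first term is at most $\Lip(V)\int|x||f(x)|dx$. For the second, use $\no{(1-P(R))\pi(f)}\le R^{-1}\sum_i\no{X_i*f}_{L^1}$.
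\end{proof}

\begin{theorem}\label{holder}
There are constants $c,C,M>0$ such that, for all representations $\pi,\rho$ with supports $E,F$,
\[
c\,d_F(E,F)^M\le\Delta(\pi,\rho)\le C\,d_F(E,F)^{1/s}.
\]
For no group of step $s$ does the second inequality hold with an exponent larger than $1/s$.
\end{theorem}
\begin{proof}
\emph{The upper bound.} Let $\ve>d_F(E,F)$ and take $V$ from Lemma \ref{oneside} (for $\ve\ge1$ there is nothing to prove). Send $\xi\in\HH_\pi$ to $(V\xi,(1-V^*V)^{1/2}\xi)$, and regard the second component as a vector of a zero representation. After adding zero representations and amplifying, we get an isometry $J:\HH_{\pi^\sharp}\to\HH_{\rho^\sharp}$ with
\[
\no{\rho^\sharp(f)J-J\pi^\sharp(f)}\le\eta\no f_{(1)},\qquad\eta=C\ve^{1/s}.
\]
As $\no{f^*}_{(1)}=\no f_{(1)}$, the operator $J^*$ intertwines with the same error. We now use the absorption argument familiar from Voiculescu's theorem \cite{Vo}. Let $S_1,S_2$ be isometries with complementary ranges which commute with $\pi^\sharp$. Then
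\[
(\xi,\zeta)\mapsto JS_1\xi+JS_2J^*\zeta+(1-JJ^*)\zeta
\]
is unitary, and it intertwines $\pi^\sharp\oplus\rho^\sharp$ with $\rho^\sharp$ up to $5\eta$. Exchanging $\pi$ and $\rho$, we obtain $\Delta(\pi,\rho)\le10\eta$.

\emph{The lower bound.} Let $0<\ve<d_F(E,F)$. By symmetry we may assume that some $\ell\in E$ with $\no\ell\le1/\ve$ has distance $>\ve$ from $F$. We work on the free group and fix a small $h$. Put $t=C/\ve$ and $m=h\al_t\ell$. For large $C$, \eqref{ball} shows that $B(m,2)$ misses the invariant set $h\al_tF$. By Theorem \ref{norm} the symbol $a=\chi_{\{m\},1}\circ\al_t$ satisfies $\no{\pi[a]}\ge\frac34$ and $\no{\rho[a]}\le\frac14$. Each Schwartz seminorm of $a$ is bounded by a power of $C/\ve$. So the image $f$ on $G$ of the function $h^{-n}\check a(\cdot/h)$ satisfies $\no f_{(1)}\le C\ve^{-M}$ and $\no{\pi(f)}-\no{\rho(f)}\ge\frac12$.

\emph{Optimality.} Let $Y\ne0$ be a bracket of $s$ generators, and let $\ip{\ell_0,Y}=1$. Let $\rho$ be the irreducible representation attached to $\ve\ell_0$, with $\ve$ small, and let $\pi$ be the sum of $\rho$ and the trivial representation. Then $d_F(E,F)\le\ve\no{\ell_0}$. For each $\eta>\Delta(\pi,\rho)$ there is a unit vector $\xi$ with
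\[
\Big\Vert\rho^\sharp(f)\xi-\Big(\int f\Big)\xi\Big\Vert\le\eta\no f_{(1)}\quad\text{for all }f.
\]
Fix $f_0$ of integral $1$. The vector $\zeta=\rho^\sharp(f_0)\xi$ lies in $\HH_{\rho^\infty}$, and $\no\zeta\ge1-C\eta$. Since $\int X_i*f_0=0$, we have $\no{d\rho^\infty(X_i)\zeta}\le C\eta$. The central element $g=\exp(Y/\ve)$ acts by the scalar $e^i$ and has length $\le C\ve^{-1/s}$. Hence $|e^i-1|(1-C\eta)\le C\eta\ve^{-1/s}$, and $\Delta(\pi,\rho)\ge c\ve^{1/s}$.
\end{proof}

In particular, for $f=f^*$ the spectra of $\pi(f)$ and $\rho(f)$, with the point $0$ added, are at Hausdorff distance at most $C\,d_F(E,F)^{1/s}\no f_{(1)}$.

We return to the norm controls of \cite{RL}. Let $(\pi_k)\subset\widehat G$ converge properly, that is, it converges and each of its cluster points is a limit. Let $\OO_k$ be the orbits, and regard the limit set $L$ also as a closed union of orbits. The Kirillov map is a homeomorphism and $\g^*\to\g^*/G$ is open. So each point of $L$ is a limit of points $\ell_k\in\OO_k$, and each cluster point of such a sequence lies in $L$. Therefore $\ve_k=d_F(\OO_k,L)$ tends to $0$.

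\begin{theorem}\label{limits}
There are finite sets $L_k\subset L$ of irreducible representations and contractions $V_k:\HH_{\pi_k}\to\bigoplus_{\rho\in L_k}\HH_\rho\otimes\ell^2$ such that the completely positive contractions
\[
\sigma_k(\phi)=V_k^*\Big(\bigoplus_{\rho\in L_k}\phi(\rho)\otimes1\Big)V_k,
\]
defined on all bounded operator fields $\phi$ over $L$, satisfy
\[
\no{\pi_k(f)-\sigma_k(\widehat f|_L)}\le C\ve_k^{1/s}\no f_{(1)}
\]
for every Schwartz function $f$, where $\widehat f(\rho)=\rho(f)$. The constant $C$ does not depend on the sequence. In particular $\no{\pi_k(a)-\sigma_k(\widehat a|_L)}\to0$ for every $a\in C^*(G)$.
\end{theorem}
\begin{proof}
If $\ve_k=0$, then $L=\{\pi_k\}$, and if $\ve_k\ge\frac12$ we can take $V_k=0$. Otherwise put $\ve=2\ve_k$. By compactness, the points of $\OO_k$ of norm $\le1/\ve$ lie within $2\ve$ of the orbits of a finite non-empty set $L_k\subset L$. Apply Lemma \ref{oneside} to $\pi_k$ and to the direct sum $\rho_k$ of the elements of $L_k$. The estimate follows from
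\[
\pi_k(f)-V_k^*\rho_k^\infty(f)V_k=(1-V_k^*V_k)\pi_k(f)+V_k^*\big(V_k\pi_k(f)-\rho_k^\infty(f)V_k\big),
\]
and the last assertion follows by density.
\end{proof}

\end{document}
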